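# A short proof that semidirect products of localities are localities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grazian and Henke proved that the semidirect product of two localities is a locality, for every closed set of objects between a "sparse" one and an "ample" one. We give a short proof of the full theorem, in both its external and internal forms. It rests on two observations. Conjugation is described by a point stabilizer in a biset, so it is multiplicative. On a suitable direct product inside the Sylow subgroup, conjugation along any word splits into two independent coordinates.

## 1. Definitions and statement

### Partial groups and localities

These notions are due to Chermak [C1, C2]. We write words as $[f_1|\cdots|f_k]$ and concatenation as $\circ$.

A *partial group* is a non-empty set $L$ with an involution $f\mapsto f^{-1}$, a set $\mathbf D=\mathbf D(L)$ of words in $L$, and a product $\Pi:\mathbf D\to L$, satisfying the following axioms. Here $1=\Pi(\emptyset)$ and $[f_1|\cdots|f_k]^{-1}=[f_k^{-1}|\cdots|f_1^{-1}]$.

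- **(P1)** Words of length one lie in $\mathbf D$. If $u\circ v\in\mathbf D$, then $u,v\in\mathbf D$.
- **(P2)** $\Pi[f]=f$.
- **(P3)** If $u\circ v\circ w\in\mathbf D$, then its *contraction* $u\circ[\Pi v]\circ w$ lies in $\mathbf D$ and has the same product.
- **(P4)** If $w\in\mathbf D$, then $w^{-1}\circ w\in\mathbf D$ and $\Pi(w^{-1}\circ w)=1$.

We write $f_1\cdots f_k=\Pi[f_1|\cdots|f_k]$ and $a^f=f^{-1}af$. An equation involving such an expression includes the assertion that it is defined.

A *partial subgroup* is a non-empty subset closed under inverses and defined products. It is a *subgroup* if all its words lie in $\mathbf D$. A *homomorphism* is a map which, applied letterwise, sends domain into domain and commutes with $\Pi$. An isomorphism is an invertible homomorphism. Automorphisms act on the right.

Apart from the axioms we use only the following immediate consequences of them.

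- **(E1)** $\mathbf D$ is closed under inversion and $1^{-1}=1$. If $u\circ v\in\mathbf D$, then $u^{-1}\circ u\circ v\in\mathbf D$, with product $\Pi v$ [C2, Lemma 1.4].
- **(E2)** Inserting or deleting a letter $1$ changes neither membership in $\mathbf D$ nor the product. (To insert, contract an empty subword. To delete, contract with a neighbour.)
- **(E3)** Homomorphisms preserve $1$ and inverses, and map subgroups to subgroups [C2, Lemmas 1.13 and 1.15].

Let $S$ be a subgroup of $L$. For any word $w=[f_1|\cdots|f_k]$, let $S_w$ be the set of $s\in S$ whose successive conjugates $s^{f_1},(s^{f_1})^{f_2},\dots$ are all defined and lie in $S$. Write $S_f=S_{[f]}$.

A set $\Delta$ of subgroups of $S$ is *closed* if it contains all overgroups in $S$ of its members, and if $P^f\in\Delta$ whenever $P\in\Delta$ and $P\subseteq S_f$.

Fix a prime $p$. The triple $(L,\Delta,S)$ is a *locality* if $L$ is finite and:

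- **(L1)** $S$ is a maximal $p$-subgroup of $L$;
- **(L2)** $\Delta$ is non-empty and closed;
- **(L3)** a word $w$ lies in $\mathbf D$ if and only if $S_w$ contains a member of $\Delta$.

Members of $\Delta$ are called *objects*. Given (L2), condition (L3) is the usual axiom that $w\in\mathbf D$ exactly when there are objects $P_0,\dots,P_k$ with $P_{i-1}^{f_i}=P_i$. Indeed, such chains are precisely the sequences of successive conjugates of objects $P_0\subseteq S_w$.

### Semidirect products

Let $X$ and $N$ be partial groups, and let $\varphi:X\to\operatorname{Aut}(N)$, $x\mapsto\bar x$, be a homomorphism. For any word $w=[(x_1,n_1)|\cdots|(x_k,n_k)]$ in the Cartesian product $X\times N$, put $\bar w=\bar x_1\cdots\bar x_k$. Define the *components* of $w$ by
$$
w_X=[x_1|\cdots|x_k],\qquad
w_N=[\,n_1^{\bar x_2\cdots\bar x_k}\,|\,n_2^{\bar x_3\cdots\bar x_k}\,|\cdots|\,n_k\,].
$$
The exponents are multiplied in the group $\operatorname{Aut}(N)$, so both components exist for every word.

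The *external semidirect product* $L=X\ltimes N$ [GH, Definition 3.8] is the set $X\times N$ with
$$
\mathbf D(L)=\{w: w_X\in\mathbf D(X),\ w_N\in\mathbf D(N)\},
$$
$$
\Pi w=(\Pi w_X,\Pi w_N),\qquad (x,n)^{-1}=\bigl(x^{-1},(n^{-1})^{\bar x^{-1}}\bigr).
$$

A partial group is the *internal semidirect product* of partial subgroups $X$ and $N$ [GH, Definition 4.1] if:

- **(I1)** $N^x=N$ for all $x\in X$;
- **(I2)** every element is uniquely a product $xn$ with $x\in X$ and $n\in N$;
- **(I3)** a word $w=[x_1n_1|\cdots|x_kn_k]$ lies in $\mathbf D$ if and only if $w_X=[x_1|\cdots|x_k]$ and $w_N=[n_1^{x_2\cdots x_k}|\cdots|n_k]$ do, and then $\Pi w=(\Pi w_X)(\Pi w_N)$.

In (I3), $w_N$ is formed only when $w_X\in\mathbf D$.

**Theorem** (Grazian–Henke).

**(a)** *$L=X\ltimes N$ is a partial group.*

**(b)** *Suppose that $(X,\Sigma,U)$ and $(N,\Gamma,T)$ are localities. Put $C=U\cap\ker\varphi$, and assume:*

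- **(H1)** *$R^{\bar x}\in\Gamma$ for all $R\in\Gamma$ and $x\in X$;*
- **(H2)** *$Q\cap C\in\Sigma$ for all $Q\in\Sigma$.*

*Then the subsets $S=U\times T$ and $Z=C\times T$ are subgroups of $L$. For $P\le S$, let $P_X$ and $P_N$ be the projections of $P\cap Z$ to $C$ and $T$, and set*
$$
\begin{aligned}
\Delta^-&=\{P\le S:\ Q\times R\subseteq P\text{ for some }Q\in\Sigma,\ R\in\Gamma\text{ with }Q\le C\},\\
\Delta^+&=\{P\le S:\ P_X\in\Sigma,\ P_N\in\Gamma\}.
\end{aligned}
$$
*The sets $\Delta^-\subseteq\Delta^+$ are closed, and $(L,\Delta^*,S)$ is a locality for every closed $\Delta^*$ with $\Delta^-\subseteq\Delta^*\subseteq\Delta^+$.*

**(c)** *$X\ltimes N$ is the internal semidirect product of the natural copies of $X$ and $N$. Conversely, in any internal semidirect product, conjugation defines a homomorphism $X\to\operatorname{Aut}(N)$, and $xn\mapsto(x,n)$ is an isomorphism onto $X\ltimes N$. Hence (b) also holds for internal semidirect products, with $S=UT$.*

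The choices $\Delta^-$ and $\Delta^+$ give the *sparse* and *ample* products. By (H2), omitting the condition $Q\le C$ does not change $\Delta^-$.

## 2. Earlier work and what is new

Henke [He, Lemma 5.1] treated direct products of localities. González [Go] and Broto–González [BG] showed, using simplicial fibre bundles, that extensions of partial groups are partial groups. González also constructs a locality *inside* suitable extensions of localities, whereas (b) concerns the whole partial group and a range of object sets.

The theorem above collects the main results of [GH]: Lemma 3.10, Theorems 4.4 and 4.8, Lemma 5.5, Corollary 5.6 and Lemma 5.10. Its substantial part is (b), and the proof in [GH] is the only one I know. That proof passes to the internal product and then has four stages.

1. For the auxiliary family of all products $QR$, it verifies the domain axiom by building chains of subgroups in both directions (Lemmas 5.3 and 5.4).
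2. It enlarges that family to $\Delta^-$, using the theory of normalizers of objects and an induction on subnormal length (Lemmas 2.9–2.11). The obstacle is that a conjugate of a subgroup of a partial group need not be a subgroup.
3. It constructs a partial normal subgroup in order to show that $Z$ is strongly closed (Lemma 4.9, Corollary 4.11 and Lemma 5.2).
4. It verifies the axioms again for $\Delta^+$, by comparison with the auxiliary family (Lemma 5.5).

What is new here is the proof of (b), in which two short lemmas replace these four stages.

- **Lemma 1** shows that conjugation is multiplicative on $S_f$. Its hypothesis mentions no objects and passes at once from the factors to $L$.
- **Lemma 2** computes $S_w\cap Z$ exactly, for every word $w$. This gives both directions of (L3), for all $\Delta^*$ simultaneously.

No normalizers, subnormal series, strong closure or passage to the internal product are needed for (b).

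Several ingredients have precedents. Formulas (1)–(3) below correspond to [GH, Lemmas 3.9 and 4.10(a)]. The subgroup $Z$, the twisting by tails of a word, and the projection argument for (L1) also occur there. Reading conjugation maps from point stabilizers of a biset is familiar from characteristic bisets; see [GR]. The equation $a^{-1}fa'=f$ occurs in Stellmacher's proof of [C2, Proposition 2.6], which assumes the domain axiom and follows objects along words. We use instead that this equation is *equivalent* to $a^f=a'$ in every partial group.

## 3. Proof of (a)

For all words $u,v,w$ in $L$ we have
$$
(u\circ v)_X=u_X\circ v_X,\qquad (u\circ v)_N=(u_N)^{\bar v}\circ v_N, \tag{1}
$$
$$
(w^{-1}\circ w)_X=(w_X)^{-1}\circ w_X,\qquad (w^{-1}\circ w)_N=(w_N)^{-1}\circ w_N. \tag{2}
$$
Only the last identity needs comment. The letter $(x_i,n_i)^{-1}$ contributes the image of $n_i^{-1}$ under $\bar x_i^{-1}\cdots\bar x_1^{-1}\bar w=\bar x_{i+1}\cdots\bar x_k$. This is the inverse of the $i$-th letter of $w_N$.

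Inversion on $L$ is an involution by (E3), and (P2) is clear. Axiom (P1) follows from (1), since automorphisms preserve $\mathbf D(N)$. Axiom (P4) follows from (2).

For (P3), the components of $u\circ v\circ w\in\mathbf D(L)$ are
$$
u_X\circ v_X\circ w_X\qquad\text{and}\qquad (u_N)^{\bar v\bar w}\circ(v_N)^{\bar w}\circ w_N .
$$
Contracting $v$ does not change $\bar v$, because $\varphi$ is a homomorphism. Also $(\Pi v_N)^{\bar w}=\Pi((v_N)^{\bar w})$. So contracting $v$ just contracts the middle block of each component, and (P3) is inherited from $X$ and $N$. ∎

We record one computation. Let $f=(x,n)$, $c\in\ker\varphi$ and $t\in N$. Since $\bar x^{-1}\bar c\,\bar x=1$, the word $[f^{-1}|(c,t)|f]$ has components $[x^{-1}|c|x]$ and $[n^{-1}|t^{\bar x}|n]$. Hence
$$
(c,t)^{(x,n)}=\bigl(c^x,\ (t^{\bar x})^n\bigr) \tag{3}
$$
whenever either side is defined. In that case $c^x\in\ker\varphi$.

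## 4. Two lemmas

For a subgroup $S$ of an arbitrary partial group $L$, consider the condition

**(B)** *Every word in $L$ with at most one letter outside $S$ lies in $\mathbf D$.*

Every locality satisfies (B). Indeed, let $w=u\circ[f]\circ v$ with $u,v$ words in $S$, and choose an object $P\subseteq S_f$. Then the object $P^{(\Pi u)^{-1}}$ is contained in $S_w$, so $w\in\mathbf D$.

Under (B), the direct product of two copies of $S$ acts on $L$ by $f\mapsto a^{-1}fa'$. The next proof shows that the stabilizer of $f$ is the graph of conjugation by $f$ on $S_f$.

**Lemma 1.** *Assume (B), and let $f\in L$. Then $(ab)^f=a^fb^f$ for all $a,b\in S_f$. In particular, $P^f$ is a subgroup of $S$ for every subgroup $P\subseteq S_f$.*

*Proof.* In any partial group, $ghk=l$ implies $h^{-1}g^{-1}l=k$. To see this, note that $[h^{-1}|g^{-1}|g|h|k]$ lies in $\mathbf D$ with product $k$ by (E1), and contract its last three letters. Applying this rule in each direction gives
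$$
f^{-1}af=a'\iff a^{-1}fa'=f. \tag{4}
$$

Now let $a,b\in S_f$, and put $a'=a^f$ and $b'=b^f$. The word $[b^{-1}|a^{-1}|f|a'|b']$ lies in $\mathbf D$ by (B). Contracting it in two ways and using (4), we get
$$
(ab)^{-1}f(a'b')=b^{-1}(a^{-1}fa')b'=b^{-1}fb'=f.
$$
By (4) again, $(ab)^f=a'b'$. ∎

From now until the end of Section 5, assume the hypotheses of (b). By (H1), each $\bar x$ permutes $\Gamma$, and so fixes its largest member $T$. The same then holds for every $\bar w^{\pm1}$.

Thus $S$ is closed under inversion, and the components of a word in $S$ are words in $U$ and $T$. So $S$ is a subgroup of $L$, of order $|U||T|$. Since $C$ acts trivially, $Z\le S$ is the ordinary direct product of the groups $C$ and $T$. In particular, $P_X$ and $P_N$ are subgroups for every $P\le S$.

**Lemma 2.** *For every word $w$ in $L$,*
$$
S_w\cap Z=(C\cap U_{w_X})\times(T_{w_N})^{\bar w^{-1}},
$$
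*where $U_{w_X}$ is formed in $X$ and $T_{w_N}$ in $N$.*

*Proof.* Let $w=[(x_1,n_1)|\cdots|(x_k,n_k)]$ and $(c_0,t_0)\in Z$. By (3), the successive conjugates $(c_i,t_i)$ along $w$, and their existence, are governed by two independent recursions:
$$
c_i=c_{i-1}^{\,x_i},\qquad t_i=(t_{i-1}^{\,\bar x_i})^{n_i}.
$$
The $c_i$ all exist and lie in $U$ exactly when $c_0\in U_{w_X}$.

Put $\alpha_i=\bar x_{i+1}\cdots\bar x_k$, so that $\alpha_0=\bar w$ and the $i$-th letter of $w_N$ is $m_i=n_i^{\alpha_i}$. Applying the automorphism $\alpha_i$ turns the second recursion into the equivalent one
$$
t_i^{\alpha_i}=(t_{i-1}^{\alpha_{i-1}})^{m_i}.
$$
Since $T^{\alpha_i}=T$, the $t_i$ all exist and lie in $T$ exactly when $t_0^{\bar w}\in T_{w_N}$. ∎

## 5. Proof of (b)

**(L1).** Let $H\ge S$ be a $p$-subgroup of $L$, and restrict the projection homomorphism $L\to X$ to $H$. The image is a $p$-subgroup of $X$ containing $U$, so it equals $U$. The kernel is $\{1\}\times K$ for a $p$-subgroup $K$ of $N$ containing $T$, so $K=T$. Hence $|H|=|U||T|$ and $H=S$.

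**(L2).** We must show that $\Delta^-$ and $\Delta^+$ are non-empty and closed. By (H2), $Z\in\Delta^-$. Since $\Sigma$ and $\Gamma$ are closed under overgroups, $\Delta^-\subseteq\Delta^+$, and both sets are closed under overgroups.

If a word in $L$ has at most one letter outside $S$, then its components have at most one letter outside $U$ and $T$ respectively. So $L$ inherits (B) from $X$ and $N$.

Let $f=(x,n)$, and let $P$ be a subgroup contained in $S_f$. By Lemma 1, $P^f$ is a subgroup of $S$. By (3), conjugation by $f$ maps $P\cap Z$ into $P^f\cap Z$ coordinatewise, through the maps
$$
\lambda:P_X\to C,\quad c\mapsto c^x,\qquad\qquad \mu:P_N\to T,\quad t\mapsto(t^{\bar x})^n .
$$
Both carry objects to objects, by (H1) and by (L2) for the factors.

- If $Q\times R$ witnesses $P\in\Delta^-$, then $\lambda(Q)\times\mu(R)$ witnesses $P^f\in\Delta^-$.
- If $P\in\Delta^+$, then $(P^f)_X$ and $(P^f)_N$ contain the objects $\lambda(P_X)$ and $\mu(P_N)$, so $P^f\in\Delta^+$.

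**(L3).** Let $\Delta^-\subseteq\Delta^*\subseteq\Delta^+$. If $w\in\mathbf D(L)$, then (L3) for the factors gives objects $Q\subseteq U_{w_X}$ and $R\subseteq T_{w_N}$. By Lemma 2, $S_w$ contains $(Q\cap C)\times R^{\bar w^{-1}}$. This subgroup lies in $\Delta^-\subseteq\Delta^*$, by (H1) and (H2).

Conversely, suppose $S_w$ contains some $P\in\Delta^*\subseteq\Delta^+$. By Lemma 2, $U_{w_X}$ contains the object $P_X$, and $T_{w_N}$ contains the object $(P_N)^{\bar w}$. Thus $w_X\in\mathbf D(X)$ and $w_N\in\mathbf D(N)$, which means $w\in\mathbf D(L)$. ∎

## 6. Proof of (c)

Consider the maps $x\mapsto(x,1)$ and $n\mapsto(1,n)$ into $X\ltimes N$. Under either map, the image of a word has the original word as one component and a string of $1$'s as the other. So both maps are isomorphisms onto partial subgroups. We have $(x,1)(1,n)=(x,n)$, and (3) gives $(1,n)^{(x,1)}=(1,n^{\bar x})$. Thus (I1) and (I2) hold, and (I3) restates the definition of $X\ltimes N$.

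Conversely, assume (I1)–(I3), and let $\bar x:N\to N$ be conjugation by $x\in X$. Every product $xn$ is defined, since $[x|n|x^{-1}]\in\mathbf D$ by (I1). We compute components by writing $x=x1$ and $n=1n$, and use (E2) freely. For example, (I3) applied to $[n|x]$ gives $nx=xn^x$.

*The map $x\mapsto\bar x$ respects products.* Let $[x|y]\in\mathbf D(X)$ and $n\in N$. The word $[n|x|y]$ has components $[1|x|y]$ and $[n^{xy}|1|1]$, so it lies in $\mathbf D$. Its contraction $[xn^x|y]$ has components $[x|y]$ and $[(n^x)^y|1]$. The two words have the same product, so $n^{xy}=(n^x)^y$ by (I2) and (I3).

Since $\bar 1$ is the identity, induction using (P3) gives $\overline{x_1\cdots x_k}=\bar x_1\cdots\bar x_k$ for all $[x_1|\cdots|x_k]\in\mathbf D(X)$. In particular, $\bar x$ and $\overline{x^{-1}}$ are mutually inverse.

*Each $\bar x$ is an automorphism.* Let $u\in\mathbf D(N)$. The word $[x^{-1}]\circ u^{-1}$ has components $[x^{-1}|1|\cdots|1]$ and $[1]\circ u^{-1}$, so it lies in $\mathbf D$. Hence so does its inverse $u\circ[x]$, whose components are $[1|\cdots|1|x]$ and $u^{\bar x}\circ[1]$. By (I3), $u^{\bar x}\in\mathbf D$ and
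$$
x\,\Pi(u^{\bar x})=\Pi(u\circ[x])=(\Pi u)\,x=x\,(\Pi u)^{\bar x}.
$$
By (I2), $\Pi(u^{\bar x})=(\Pi u)^{\bar x}$. So $\bar x$ is a homomorphism, and so is its inverse $\overline{x^{-1}}$.

Now (I2) and (I3) say exactly that $xn\mapsto(x,n)$ is an isomorphism onto $X\ltimes N$. ∎

Under this isomorphism, $UT$ corresponds to $S$, and $QR$ corresponds to $Q\times R$. The groups $P_X$ and $P_N$ are the sets of factors $c\in C$ and $t\in T$ of the elements $ct\in P$. So $\Delta^-$ and $\Delta^+$ correspond to the internal object sets $\Delta$ and $\Delta^+$ of [GH, Hypothesis 5.1]. Moreover $S\cap X=U$ and $S\cap N=T$, so the factors are sublocalities in the sense of [GH]. Thus the internal and external semidirect products of localities agree, as do their sparse and ample versions.

**Special cases.** For the trivial action, (H1) and (H2) are automatic, and $\Delta^-$ gives the direct product of [He]. Iterating makes $N^k$ a locality whose objects are the overgroups in $T^k$ of the products $R_1\times\cdots\times R_k$ with $R_i\in\Gamma$. If $X$ is a finite group and $\Sigma$ consists of all subgroups of a Sylow $p$-subgroup, then (H2) is automatic. Letting $X\le\operatorname{Sym}(k)$ permute the coordinates of $N^k$ gives the wreath products of [GH, Section 6].
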